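\documentclass[12pt]{amsart}
\usepackage[left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Rea}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the gradient estimate]{A short proof of the gradient estimate for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit gradient estimate for complex Hessian equations on compact K\"ahler manifolds by applying the maximum principle to one smooth function of two points. No second order estimate, stability estimate, modulus of continuity or compactness argument is needed. The result implies the estimate of Chu--Liu, with one exponential instead of two and without second derivatives of the right-hand side.
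\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n$, and $1\leq k\leq n$. Write $\sigma_{j}$ for the elementary symmetric polynomial of degree $j$ on $\mathbb{R}^{n}$, and
\[
\Gamma_{k} := \{\sigma_{1}>0,\ \ldots,\ \sigma_{k}>0\} \subset \mathbb{R}^{n}
\]
for the G{\aa}rding cone. A real $(1,1)$-form $\alpha$ has eigenvalues $\lambda(\alpha)$ relative to $\omega$, and we abbreviate $\sigma_{k}(\lambda(\alpha))$ to $\sigma_{k}(\alpha)$. Given a smooth function $f>0$, we study the complex Hessian equation
\begin{equation}\label{CHE}
\begin{cases}
\ \sigma_{k}(\omega+\ddbar\vp) = f, \\[1mm]
\ \lambda(\omega+\ddbar\vp) \in \Gamma_{k}, \\[1mm]
\ \sup_{X}\vp = 0.
\end{cases}
\end{equation}

The Monge--Amp\`ere case $k=n$ was solved by Yau \cite{Yau78}, and there the gradient can be bounded directly by the maximum principle (see B\l ocki \cite{Blocki09}). For $1<k<n$, the gradient bound was first reached indirectly. Hou--Ma--Wu \cite{HMW10} bounded $|\de\dbar\vp|$ by a multiple of $1+\sup_{X}|\de\vp|^{2}$, and Dinew--Ko\l odziej \cite{DK17} concluded by a blow-up argument and a Liouville theorem. That argument gives no explicit constant. An explicit one was recently found by Chu--Liu.

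\begin{theorem}[Chu--Liu {\cite[Theorem 1.2]{CL26}}]\label{CL estimate}
Suppose that $\vp$ is a smooth solution of \eqref{CHE}, $p>n/k$ and $\gamma:=np/(kp-n)$.\footnote{The statement in \cite{CL26} prints the denominator as $n-kp$. This is a misprint: the exponent defined in \cite[Section 2]{CL26} and used in the proof there is the positive one given here.} Then
\[
\sup_{X}|\de\vp|^{2} \leq \exp\left(e^{C(1+\|f\|_{L^{p}})^{2\gamma}}\right)+\|f\|_{L^{\infty}}+\sup_{X}|\de f^{1/k}|^{2}+\sup_{X}|\de\dbar f^{1/k}|+1,
\]
where $C$ depends only on $p$, $k$, $n$ and $(X,\omega)$.
\end{theorem}

Their proof obtains a modulus of continuity from a logarithmic sup-convolution and the stability estimate of Cheng--Xu \cite{CX24}. It then combines this with an explicit version of the Hou--Ma--Wu estimate. We give a direct proof of the following stronger statement.

\begin{theorem}\label{main result}
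Under the assumptions of Theorem \ref{CL estimate},
\[
\sup_{X}|\de\vp|^{2} \leq \max\left\{ e^{C(1+\|f\|_{L^{p}})^{4\gamma}},\ \sup_{X}|\de f^{1/k}|^{2} \right\},
\]
where $C$ depends only on $p$, $k$, $n$ and $(X,\omega)$.
\end{theorem}

Theorem \ref{CL estimate} follows at once, because $C\tau^{2}\leq e^{(C+2)\tau}$ for $\tau=(1+\|f\|_{L^{p}})^{2\gamma}\geq1$.

Here is the idea of the proof. We scale the weighted gradient $e^{-A\vp}|\de\vp|^{2}$ to a function $W$ whose maximum is a small constant $\ve$, fixed by the curvature. On $X\times X$ we then maximize a perturbation of
\[
W(x)+\vp(y)-\vp(x).
\]
One perturbing term keeps $y$ close to $x$. Another, built from an auxiliary Monge--Amp\`ere equation, keeps $x$ out of a set of small measure. If $\sup_{X}|\de\vp|$ were too large, then $W(x)+\vp(y)-\vp(x)$ would be well below $\ve$ for such points, although it reaches $\ve$ on the diagonal. It matters that we add $W$ itself, rather than its logarithm. The one bad term in the Bochner formula is then absorbed because $W$ is small, so we never need to know beforehand that $\vp(y)$ is close to $\vp(x)$.

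The closest earlier work besides \cite{CL26} is that of Guo--Song \cite{GS26}, who proved a gradient estimate without the Hou--Ma--Wu estimate, using only first derivatives of $f^{1/k}$, for a much wider class of equations on Hermitian manifolds. They start from a zeroth order estimate, prove a stability estimate, deduce that the solutions are precompact in $C^{0}$, and finally compare $\vp$ with a uniformly close admissible function. That function is chosen by compactness, so the constant is not explicit and Theorem \ref{CL estimate} does not follow. The later proof of Huang--Zhang--Zhang \cite{HZZ26} also relies on compactness. In our argument $\vp(y)$ plays the part of Guo--Song's comparison function, and the steps that provide uniform closeness disappear.

Several other devices are borrowed. The logarithmic penalty comes from \cite{CL26}, and the holomorphic map that moves $y$ along with $x$ comes from \cite{CX24}. Comparison with an auxiliary Monge--Amp\`ere equation is the method of Chen--Cheng \cite{CC21} and Guo--Phong--Tong \cite{GPT23}. For $k=n$, the computation for the weighted gradient goes back to \cite{Blocki09}, and it was combined with an integral bound on $|\de\vp|^{2}$ in \cite{GPT21}. Lemma \ref{majorant} is an elliptic version of the heat flow smoothing of Xu \cite{Xu26}.

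Apart from the basic algebra of $\sigma_{k}$ and linear theory for the Laplacian, we quote only the Yau--Ko\l odziej theorem (Theorem \ref{YK}), and we use no derivative bound for its solution. Section \ref{sec:preliminaries} constructs two auxiliary functions and proves the zeroth order estimate. Section \ref{sec:pointwise} contains two pointwise computations, and Theorem \ref{main result} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

From now on $\vp$, $p$ and $\gamma$ are as in Theorem \ref{CL estimate}. The letter $C$ denotes positive constants that depend only on $p$, $k$, $n$ and $(X,\omega)$. Integrals and norms refer to the probability measure $\omega^{n}/\int_{X}\omega^{n}$; this normalization affects only $C$. We put
\[
h := f^{1/k}, \ \ \ N := \|1+h\|_{L^{kp}} \leq 2(1+\|f\|_{L^{p}})^{1/k}, \ \ \ s := 2k\gamma > 1.
\]

\subsection{Linearized operator}
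Let $F^{i\ov{j}}$ be the first derivatives of $\sigma_{k}^{1/k}$ at $\omega+\ddbar\vp$, and write
\[
Lv := F^{i\ov{j}}v_{i\ov{j}}, \ \ \ |\de v|_{F}^{2} := F^{i\ov{j}}v_{i}v_{\ov{j}}, \ \ \ \cF := F^{i\ov{j}}g_{i\ov{j}}, \ \ \ \Delta v := g^{i\ov{j}}v_{i\ov{j}}.
\]
On Hermitian matrices with eigenvalues in $\Gamma_{k}$, the function $\sigma_{k}^{1/k}$ is elliptic, concave and homogeneous of degree one \cite{Garding59,CNS85}. Hence $(F^{i\ov{j}})>0$ and
\begin{equation}\label{Garding}
L\vp = h-\cF, \qquad F^{i\ov{j}}\alpha_{i\ov{j}} \geq \sigma_{k}^{1/k}(\alpha) > 0 \ \ \text{whenever $\lambda(\alpha)\in\Gamma_{k}$}.
\end{equation}
Since $\Gamma_{k}\subset\Gamma_{1}$, we also have $n+\Delta\vp>0$, and so Green's formula gives $\|\vp\|_{L^{1}}\leq C$.

\subsection{Auxiliary Monge--Amp\`ere equation}

\begin{theorem}[Yau \cite{Yau78}, Ko\l odziej \cite{Kol98}]\label{YK}
Let $a>1$, and let $\rho>0$ be smooth with $\int_{X}\rho=1$ and $\|\rho\|_{L^{a}}\leq2$. Then there is a smooth function $v$ with
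\[
\omega+\ddbar v > 0, \ \ \ (\omega+\ddbar v)^{n} = \rho\,\omega^{n}, \ \ \ -C_{a} \leq v \leq 0,
\]
where $C_{a}$ depends only on $a$ and $(X,\omega)$.
\end{theorem}

\begin{lemma}\label{barrier}
For every smooth function $Z>0$ there is a smooth function $\psi$ such that $0\leq\psi\leq1$ and
\[
L\psi \geq |\de\psi|_{F}^{2}-\cF+\frac{(1+h)Z}{CN\|Z\|_{L^{s}}}.
\]
\end{lemma}

\begin{proof}
Define $q$ by $\frac{1}{q}=\frac{1}{kp}+\frac{1}{s}=\frac{1}{2}\big(\frac{1}{kp}+\frac{1}{n}\big)$, so that $q>n$. By H\"older's inequality, $G:=(1+h)Z/(N\|Z\|_{L^{s}})$ has $\|G\|_{L^{q}}\leq1$. Thus $1\leq\int_{X}(1+G^{n})\leq2$, and Theorem \ref{YK} applies to $\rho=(1+G^{n})/\int_{X}(1+G^{n})$ with $a=q/n$. By \eqref{Garding} and Maclaurin's inequality, its solution satisfies
\[
Lv+\cF \geq \sigma_{k}^{1/k}(\omega+\ddbar v) \geq \rho^{1/n} \geq G/2.
\]
Take $\psi:=e^{v}$. Then $C^{-1}\leq\psi\leq1$, and the lemma follows from $L\psi=\psi Lv+\psi^{-1}|\de\psi|_{F}^{2}$.
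\end{proof}

\subsection{Zeroth order estimate}
The next bound is known (see \cite{DK14}, and \cite[Section 2]{CL26} for this form), but Lemma \ref{barrier} gives it in a few lines.

\begin{lemma}\label{zeroth order}
We have $\sup_{X}|\vp|\leq CN^{s}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{barrier} to $Z:=1-\vp\geq1$, and put $M:=\sup_{X}Z$. At a maximum point $x_{0}$ of $\psi+Z$,
\[
0 \geq L\psi-L\vp \geq \frac{(1+h)Z}{CN\|Z\|_{L^{s}}}-h,
\]
so $Z(x_{0})\leq CN\|Z\|_{L^{s}}$. Since $0\leq\psi\leq1$ and $\|Z\|_{L^{1}}\leq C$, we get
\[
M \leq Z(x_{0})+1 \leq 2Z(x_{0}) \leq CNM^{1-1/s}. \qedhere
\]
\end{proof}

As $N\leq N^{s}\leq 2^{s}(1+\|f\|_{L^{p}})^{2\gamma}$, we can fix a number
\begin{equation}\label{def of K}
K = C(1+\|f\|_{L^{p}})^{2\gamma} \ \ \text{such that} \ \ 1 \leq N \leq K \ \ \text{and} \ \ -K \leq \vp \leq 0.
\end{equation}
Integrating by parts and using $-\Delta\vp<n$, we find
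\begin{equation}\label{energy}
\int_{X}|\de\vp|^{2} = \int_{X}(\vp+K)(-\Delta\vp) \leq nK.
\end{equation}

\subsection{$L^{1}$ approximation from above}

\begin{lemma}\label{majorant}
For every $t\in(0,1]$ there is a smooth function $u$ such that
\[
\vp < u \leq n, \ \ \ \int_{X}(u-\vp) = nt, \ \ \ \sup_{X}|\de u| \leq CK/t.
\]
\end{lemma}

\begin{proof}
Solve the linear equation $(1-t\Delta)u=\vp+nt$. Then $(1-t\Delta)(u-\vp)=t(n+\Delta\vp)>0$ and $(1-t\Delta)u\leq n$, so the maximum principle gives $\vp<u\leq n$. Integrating the equation gives the second assertion. The equation now shows that $|\Delta u|\leq CK/t$, and $\sup_{X}|\de u|\leq C\sup_{X}|\Delta u|$ by Green's formula.
\end{proof}

\section{Pointwise estimates}\label{sec:pointwise}

\subsection{Weighted gradient}
Fix $A\geq1$, depending only on $(X,\omega)$, such that $R(\xi,\ov{\xi},\eta,\ov{\eta})\geq-A$ for all unit vectors $\xi,\eta$ of type $(1,0)$, and set
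\[
\ve := \frac{1}{8A}.
\]
We call holomorphic coordinates \emph{adapted} at a point if, at that point, $g_{i\ov{j}}=\delta_{ij}$, $dg_{i\ov{j}}=0$ and $(\vp_{i\ov{j}})$ is diagonal. Then $(F^{i\ov{j}})$ is diagonal there too.

\begin{lemma}\label{Bochner}
Let $E:=\kappa e^{-A\vp}$ and $W:=E|\de\vp|^{2}$, where $\kappa>0$ is a constant such that $W\leq\ve$. At any point, in adapted coordinates,
\[
LW \geq 2A|\de W|_{F}^{2}-2A^{2}E\sum_{i}F^{i\ov{i}}|\vp_{i}|^{4}-h-2E|\de\vp||\de h|.
\]
\end{lemma}

\begin{proof}
Put $S_{ij}:=\vp_{ij}-A\vp_{i}\vp_{j}$. For each fixed $i$, differentiation gives
\[
\begin{split}
E^{-1}W_{i} = {} & \sum_{j}S_{ij}\vp_{\ov{j}}+\vp_{i\ov{i}}\vp_{i}, \\
E^{-1}W_{i\ov{i}} = {} & \sum_{j}|S_{ij}|^{2}+\vp_{i\ov{i}}^{2}-2A\vp_{i\ov{i}}|\vp_{i}|^{2} \\
& -A|\de\vp|^{2}\vp_{i\ov{i}}+\sum_{j,l}R_{i\ov{i}l\ov{j}}\vp_{j}\vp_{\ov{l}}+2\Rea\sum_{j}\vp_{i\ov{i}j}\vp_{\ov{j}}.
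\end{split}
\]
By the first identity and the Cauchy--Schwarz inequality,
\[
|W_{i}|^{2} \leq 3WE\Big(\sum_{j}|S_{ij}|^{2}+\frac{1}{2}\vp_{i\ov{i}}^{2}\Big) \leq \frac{E}{2A}\Big(\sum_{j}|S_{ij}|^{2}+\frac{1}{2}\vp_{i\ov{i}}^{2}\Big).
\]
In the second identity, $2A\vp_{i\ov{i}}|\vp_{i}|^{2}\leq\frac{1}{2}\vp_{i\ov{i}}^{2}+2A^{2}|\vp_{i}|^{4}$, and the curvature term is at least $-A|\de\vp|^{2}$. Therefore
\[
W_{i\ov{i}} \geq 2A|W_{i}|^{2}-2A^{2}E|\vp_{i}|^{4}-AW(1+\vp_{i\ov{i}})+2E\Rea\sum_{j}\vp_{i\ov{i}j}\vp_{\ov{j}}.
\]
Multiply by $F^{i\ov{i}}$ and sum over $i$. We have $\sum_{i}F^{i\ov{i}}(1+\vp_{i\ov{i}})=h$ by \eqref{Garding}, and $\sum_{i}F^{i\ov{i}}\vp_{i\ov{i}j}=h_{j}$ by differentiating \eqref{CHE} once. Since $AW\leq1$, the lemma follows.
\end{proof}

\subsection{Logarithmic penalty}
Fix a smooth embedding $\iota:X\to\mathbb{R}^{m}$ and put $d(x,y):=|\iota(x)-\iota(y)|$. This distance is comparable to the Riemannian one, and for $r>0$ the function
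\[
\ell_{r}(x,y) := \log\left(1+\frac{d(x,y)^{2}}{r^{2}}\right)
\]
is smooth on all of $X\times X$. The following lemma adapts the construction in \cite{CX24,CL26}. Using $\iota$ spares us any expansion of the exponential map.

\begin{lemma}\label{penalty}
There is a constant $B$, depending only on $(X,\omega)$, such that for all $r>0$ and $x_{0},y_{0}\in X$:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $|\de\ell_{r}(\cdot,y_{0})|\leq B/r$;
\item[(ii)] there is a holomorphic map $\Phi$ from a neighborhood of $x_{0}$ to $X$ with $\Phi(x_{0})=y_{0}$ and
\[
L(\vp\circ\Phi) \geq -\cF, \ \ \ L\big[\ell_{r}(\cdot,\Phi(\cdot))\big] \leq B\cF \ \ \ \text{at $x_{0}$}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $2d/(r^{2}+d^{2})\leq1/r$.

For (ii), cover $X$ by finitely many coordinate balls, each relatively compact in a larger chart. On each chart fix a smooth matrix function $T$ with $|\xi|_{\omega(z)}=|T(z)\xi|$ for $\xi\in\mathbb{C}^{n}$. Choose $c>0$ so that any two points with $d(x,y)<c$ lie in a common ball. Write $d_{0}:=d(x_{0},y_{0})$, and pick balls containing $x_{0}$ and $y_{0}$, using the same ball if $d_{0}<c$. In these coordinates define
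\[
\Phi(z) := y_{0}+T(y_{0})^{-1}T(x_{0})(z-x_{0}).
\]
At $x_{0}$ we have $\Phi^{*}\omega=\omega$, so $\omega+\ddbar(\vp\circ\Phi)=\Phi^{*}(\omega+\ddbar\vp)$ has the same eigenvalues as $(\omega+\ddbar\vp)(y_{0})$. They lie in $\Gamma_{k}$, and \eqref{Garding} gives the first inequality.

Let $D:=\iota-\iota\circ\Phi$. We claim that $D$ and its first and second derivatives at $x_{0}$ are bounded by $Cd_{0}$. These quantities are smooth functions of $(x_{0},y_{0})$ on the product of the closed balls. In particular they are bounded, which settles the case $d_{0}\geq c$. When the same ball is used, they vanish for $x_{0}=y_{0}$, since $\Phi$ is then the identity; this settles the case $d_{0}<c$. By the claim and the concavity of the logarithm, at $x_{0}$,
\[
\ddbar\log\left(1+\frac{|D|^{2}}{r^{2}}\right) \leq \frac{\ddbar|D|^{2}}{r^{2}+d_{0}^{2}} \leq \frac{Cd_{0}^{2}}{r^{2}+d_{0}^{2}}\,\omega \leq C\omega,
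\]
which gives the second inequality.
\end{proof}

\section{Proof of Theorem \ref{main result}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main result}]
Put $Q:=\sup_{X}|\de\vp|$ and $\delta:=\ve/(8K)$. By \eqref{def of K}, it is enough to show that $Q\leq\max\{e^{CK^{2}},\sup_{X}|\de h|\}$. We may therefore assume
\begin{equation}\label{Q large}
Q \geq \sup_{X}|\de h| \ \ \ \text{and} \ \ \ Q \geq 4Ae^{AK}/\delta.
\end{equation}
Let $E$ and $W$ be as in Lemma \ref{Bochner}, with $\kappa$ chosen so that $\sup_{X}W=\ve$. Since $e^{-A\vp}\geq1$, we have $\kappa Q^{2}\leq\ve$, and hence
\begin{equation}\label{E small}
E \leq \frac{\ve e^{AK}}{Q^{2}} \leq \frac{\delta}{32A^{2}Q}.
\end{equation}
Set $t:=Q^{-1/8}<1$ and $r:=t^{2}$. Take $u$ from Lemma \ref{majorant}, and let $\psi$ be the function that Lemma \ref{barrier} assigns to
\[
Z := W+u-\vp.
\]
Here $0<Z\leq CK$, while \eqref{energy} and \eqref{E small} give $\int_{X}Z\leq n/Q+nt\leq2nt$. Thus
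\begin{equation}\label{Z small}
\|Z\|_{L^{s}} \leq CKt^{1/s}.
\end{equation}

Let $(x_{0},y_{0})\in X\times X$ be a maximum point of the smooth function
\[
H(x,y) := W(x)-\vp(x)+(1-3\delta)\vp(y)+\delta\psi(x)-\frac{\delta}{B}\,\ell_{r}(x,y).
\]
On the diagonal, $H=W-3\delta\vp+\delta\psi\geq W$. Hence
\begin{equation}\label{H large}
H(x_{0},y_{0}) \geq \ve.
\end{equation}

\bigskip
\noindent
{\bf Step 1.} $Z(x_{0})\leq e^{CK}t^{1/s}$.
\bigskip

We compute at $x_{0}$ in adapted coordinates. This point is critical for $H(\cdot,y_{0})$, so Lemma \ref{penalty} (i) gives
\[
|\vp_{i}| \leq |W_{i}+\delta\psi_{i}|+1/r \ \ \ \text{for each $i$}.
\]
If $|\vp_{i}|\leq2/r$, then $|\vp_{i}|^{4}\leq16Q$, and $2A^{2}E|\vp_{i}|^{4}\leq\delta$ by \eqref{E small}. Otherwise $|\vp_{i}|\leq2|W_{i}+\delta\psi_{i}|$, and $E|\vp_{i}|^{2}\leq W\leq\ve$ yields
\[
2A^{2}E|\vp_{i}|^{4} \leq 16A^{2}\ve\big(|W_{i}|^{2}+\delta^{2}|\psi_{i}|^{2}\big) \leq 2A|W_{i}|^{2}+\delta|\psi_{i}|^{2}.
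\]
Moreover, $2E|\de\vp||\de h|\leq2EQ^{2}\leq e^{AK}$ by \eqref{Q large} and \eqref{E small}. Lemma \ref{Bochner} therefore gives
\begin{equation}\label{LW}
LW \geq -\delta|\de\psi|_{F}^{2}-\delta\cF-h-e^{AK}.
\end{equation}

Now let $\Phi$ be the map of Lemma \ref{penalty} (ii). The function $H(\cdot,\Phi(\cdot))$ has a local maximum at $x_{0}$. We apply $L$ to it and use \eqref{Garding} and Lemma \ref{penalty} (ii), followed by \eqref{LW} and Lemma \ref{barrier}:
\[
\begin{split}
0 \geq {} & LW+(\cF-h)-(1-3\delta)\cF+\delta L\psi-\delta\cF \\[1mm]
= {} & LW+\delta L\psi+2\delta\cF-h \\
\geq {} & \frac{\delta(1+h)Z}{CN\|Z\|_{L^{s}}}-2h-e^{AK}.
\end{split}
\]
Since $2h+e^{AK}\leq e^{AK}(1+h)$, this shows that $Z(x_{0})\leq CN\delta^{-1}e^{AK}\|Z\|_{L^{s}}$. Step 1 now follows from $N\leq K$, $\delta^{-1}=64AK$ and \eqref{Z small}.

\bigskip
\noindent
{\bf Step 2.} $u(y_{0})-u(x_{0})\leq e^{CK^{2}}t$.
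\bigskip

From \eqref{H large}, $W\leq\ve$, $\psi\leq1$ and $-K\leq\vp\leq0$, we get
\[
\ell_{r}(x_{0},y_{0}) \leq \frac{B}{\delta}(K+\delta) \leq CK^{2}.
\]
Thus $d(x_{0},y_{0})\leq e^{CK^{2}}r=e^{CK^{2}}t^{2}$, and it remains to use $|\de u|\leq CK/t$.

\bigskip
\noindent
{\bf Step 3.} Conclusion.
\bigskip

We return to \eqref{H large} and drop the penalty term. Since $(1-3\delta)\vp\leq u+3\delta K$ and $\delta\psi\leq\delta K$,
\[
\ve \leq W(x_{0})-\vp(x_{0})+u(y_{0})+4\delta K = Z(x_{0})+\big(u(y_{0})-u(x_{0})\big)+\frac{\ve}{2}.
\]
As $t\leq t^{1/s}$, Steps 1 and 2 give $\ve/2\leq e^{CK^{2}}t^{1/s}$. The numbers $\ve$ and $s$ depend only on $p$, $k$, $n$ and $(X,\omega)$, so
\[
Q = t^{-8} \leq e^{CK^{2}}. \qedhere
\]
\end{proof}

\end{document}
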